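# Short proofs of the Nomura–Taira theorems on threshold states of discrete Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nomura and Taira proved two main theorems on Schrödinger operators on $\mathbb Z^d$, $d\ge3$: zero-energy states behave at infinity like a multiple of $|x|^{2-d}$, and there are no resonances at hyperbolic thresholds. We give short, elementary proofs of both, including a proof of the Green function asymptotics that we use. We also show that the remainder stated in the first theorem is false at the endpoint $V=O(|x|^{-3})$, and we prove the sharp remainder there.

## 1. Introduction

Let $d\ge3$ and
$$H_0u(x)=\sum_{|y-x|=1}\bigl(u(x)-u(y)\bigr),\qquad x\in\mathbb Z^d .$$
Under the Fourier transform $\hat u(\xi)=\sum_x e^{-ix\cdot\xi}u(x)$, the operator $H_0$ becomes multiplication by
$$h(\xi)=\sum_{j=1}^d(2-2\cos\xi_j)$$
on $\mathbb T^d=(\mathbb R/2\pi\mathbb Z)^d$. The critical values $0$ and $4d$ of $h$ are the *elliptic thresholds*. The critical values $4,8,\dots,4d-4$ are the *hyperbolic thresholds*.

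Write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\ell^{2,s}=\langle x\rangle^{-s}\ell^2(\mathbb Z^d)$, and set
$$c_d=\frac{\Gamma(d/2-1)}{4\pi^{d/2}},\qquad g(x)=\langle x\rangle^{2-d},\qquad
E_a(x)=\begin{cases}\langle x\rangle^{2-d-a},&0<a<1,\\ \langle x\rangle^{1-d}\log(2+|x|),&a=1.\end{cases}$$
The notation $A\lesssim B$ means $A\le CB$, where $C$ depends only on the fixed data, such as $d$, the exponents, $V$ and $u$.

**Theorem A.** *Let $0<\varepsilon\le1$ and $|V(x)|\lesssim\langle x\rangle^{-2-\varepsilon}$. Suppose $(H_0+V)u=0$ with $u\in\ell^{2,-3/2}$, or more generally with $u\in\ell^{2,-d/2}$. Then $|u(x)|\lesssim\langle x\rangle^{2-d}$, and*
$$u(x)=-c_d|x|^{2-d}\sum_yV(y)u(y)+O\bigl(E_\varepsilon(x)\bigr)\qquad(|x|\to\infty).$$
*In particular, if $\sum Vu\ne0$, then $|u(x)|\gtrsim|x|^{2-d}$ for large $|x|$.*

The threshold $4d$ reduces to this case by conjugation with $(-1)^{x_1+\dots+x_d}$.

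For $f\in\ell^{2,s}$ with $s>1$, the symbol $(H_0-\lambda\mp i0)^{-1}f$ denotes the limit in $\ell^{2,-s}$ of $(H_0-\lambda\mp i\eta)^{-1}f$ as $\eta\downarrow0$. This limit always exists [TT, Theorem 1.8]. It is needed to state the next theorem, but our proof uses only its definition.

**Theorem B.** *Let $0<\lambda<4d$, and let $V$ be real with $|V(x)|\lesssim\langle x\rangle^{-\delta}$ for some $\delta>d/2+2$. If $u\in\ell^{2,-1}$ and $u+(H_0-\lambda\mp i0)^{-1}Vu=0$ for one choice of sign, then $u\in\ell^2$.*

### Previous work

These are Theorems 1.1 and 1.7 of Nomura and Taira [NT], with one correction. The remainder in [NT, Theorem 1.1] is stated as $O(|x|^{2-d-\varepsilon})$ for all $0<\varepsilon\le1$. For $\varepsilon<1$ this agrees with Theorem A. For $\varepsilon=1$ it is false, and the logarithm in $E_1$ is necessary (Section 5). All references to [NT] are to the arXiv version.

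I know of no other proof of either theorem in this generality. The recent work of Chen, Huang and Yao [CHY] on $\mathbb Z^3$ quotes Theorem B from [NT]. At the elliptic thresholds it uses Green function asymptotics from [MR]. Those asymptotics are classical; see [D], [LL, Theorem 4.3.1], and the historical account in [MS].

### What is new

The contribution is the simplified proofs and the endpoint correction. The table compares the arguments.

| Step | In [NT] | Here |
|---|---|---|
| Green function | Frequency cutoffs, symbol estimates, repeated integration by parts | One comparison of absolutely convergent integrals |
| Integral equation for $u$ | Point-supported distributions, negative Sobolev spaces, Hardy–Littlewood–Sobolev inequality in Lorentz spaces | One cutoff in $x$ |
| Decay of $u$ | A four-case convolution lemma, a dimension-dependent first estimate, an inductive bootstrap | One absorption inequality |
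| Expansion of $u$ | Further kernel lemmas | The same convolution estimate that gives the decay |
| $\widehat{Vu}=0$ on $\{h=\lambda\}$ | Singular surface measure, Lipschitz trace theorem, fractional Hardy inequality, threshold Stone formula | Integration along line segments |
| Division by $h-\lambda$ | Morse coordinates, with regular points treated separately | One global inequality |

Quoting the Green function asymptotics would shorten the proof in [NT], but it would leave the second and third rows and the whole proof of Theorem B untouched. Our proofs need only calculus, basic integration theory, Plancherel's theorem and the formula for the Poisson kernel of a half-space.

Several underlying ideas are old. Formulas such as (2) go back at least to McCrea and Whipple [MW]. Splitting off a small tail of the potential is standard in potential theory [M], and a similar splitting is used for continuum resonances in [Gr]. The plan for Theorem B, first vanishing and then division, is Agmon's [A] and is also the plan of [NT].

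## 2. The Green function

Since $d\ge3$, the function $1/h$ is integrable. Put
$$G(x)=(2\pi)^{-d}\int_{\mathbb T^d}\frac{e^{ix\cdot\xi}}{h(\xi)}\,d\xi .$$
Then $G$ is bounded, $H_0G=\delta_0$, and $G$ is invariant under permutations and sign changes of the coordinates.

**Lemma 1.** *For $x\neq0$ we have $G(x)=c_d|x|^{2-d}+O(|x|^{-d})$. In particular, $|G|\lesssim g$.*

*Proof.* By symmetry we may take $x=(x',n)$ with $n\ge|x|/\sqrt d$. The Poisson kernel formula [SW, Chapter I, Theorem 1.14] states that, for $s>0$,
$$(2\pi)^{1-d}\int_{\mathbb R^{d-1}}e^{ix'\cdot\theta-s|\theta|}\,d\theta=\frac{\Gamma(d/2)}{\pi^{d/2}}\,\frac{s}{(s^2+|x'|^2)^{d/2}} .$$
Integrating over $s>n$ gives
$$2c_d|x|^{2-d}=(2\pi)^{1-d}\int_{\mathbb R^{d-1}}e^{ix'\cdot\theta}\,\frac{e^{-n|\theta|}}{|\theta|}\,d\theta. \tag{1}$$

For $\theta\in Q=[-\pi,\pi]^{d-1}$, define $\gamma\ge0$ by $\sinh^2(\gamma/2)=\sum_{j<d}\sin^2(\theta_j/2)$. Then $h(\theta,t)=2\cosh\gamma-2\cos t$. For $\theta\ne0$, summing geometric series gives $\sum_{k\in\mathbb Z}e^{-\gamma|k|+ikt}=2\sinh\gamma/h(\theta,t)$. Integrating first in $t$ therefore yields
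$$2G(x)=(2\pi)^{1-d}\int_Qe^{ix'\cdot\theta}\,\frac{e^{-n\gamma}}{\sinh\gamma}\,d\theta. \tag{2}$$

On $Q$, both $\gamma$ and $\sinh\gamma$ equal $|\theta|+O(|\theta|^3)$, and both are at least $c|\theta|$ for some $c\in(0,1)$. Hence
$$\left|\mathbf 1_Q(\theta)\frac{e^{-n\gamma}}{\sinh\gamma}-\frac{e^{-n|\theta|}}{|\theta|}\right|\lesssim\bigl(|\theta|+n|\theta|^2\bigr)e^{-cn|\theta|}.$$
On $Q$ this follows from the mean value theorem, and off $Q$ it holds because $|\theta|\ge\pi$. By scaling, the integral of the right side over $\mathbb R^{d-1}$ is $Cn^{-d}$. Subtracting (1) from (2) proves the lemma. ∎

**Lemma 2.** *For $0<a\le1$,*
$$\sum_y|G(x-y)-G(x)|\,\langle y\rangle^{-d-a}\lesssim E_a(x). \tag{3}$$
*Consequently,*
$$\sum_y|G(x-y)|\,\langle y\rangle^{-d-a}\lesssim g(x). \tag{4}$$

*Proof.* Since $G$ is bounded, we may assume $r=|x|\ge2$.

For $|y|\le r/2$, Lemma 1 and the mean value theorem give $|G(x-y)-G(x)|\lesssim r^{1-d}\langle y\rangle$. These terms contribute at most a constant times
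$$r^{1-d}\sum_{|y|\le r/2}\langle y\rangle^{1-d-a}\lesssim E_a(x).$$

For $|y|>r/2$, use $|G(x-y)-G(x)|\lesssim r^{2-d}+\mathbf 1_{\{|x-y|\le r\}}\,g(x-y)$. These terms contribute at most a constant times
$$r^{2-d}\sum_{|y|>r/2}\langle y\rangle^{-d-a}+r^{-d-a}\sum_{|z|\le r}g(z)\lesssim r^{2-d-a}.$$

This proves (3). Then (4) follows because $|G|+E_a\lesssim g$. ∎

## 3. Proof of Theorem A

Since $g|V|\lesssim\langle y\rangle^{-d-\varepsilon}$ and $u\in\ell^{2,-d/2}$, the Cauchy–Schwarz inequality gives
$$\sum g\,|Vu|<\infty. \tag{5}$$

**Step 1: the integral equation.** Fix a smooth function $\chi$ on $\mathbb R^d$ that equals $1$ for $|z|\le1$ and $0$ for $|z|\ge2$. For $R\ge4$ put
$$G_R(y)=\chi(y/R)G(y),\qquad e_R=H_0G_R-\delta_0 .$$
The function $e_R$ is supported in the shell $R-1\le|y|\le2R+1$. By Lemma 1, for $|y|\ge R/2$,
$$G_R(y)=R^{2-d}\psi(y/R)+O(R^{-d}),\qquad\text{where }\psi(z)=c_d\chi(z)|z|^{2-d}.$$
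The second derivatives of $\psi$ are bounded on $|z|\ge1/2$, so $e_R=O(R^{-d})$.

Since $G_R$ has finite support,
$$u+e_R*u=(H_0G_R)*u=G_R*(H_0u)=-G_R*(Vu).$$
Fix $x$ and let $R\to\infty$. By Cauchy–Schwarz,
$$|e_R*u(x)|^2\lesssim\sum_{|y|\ge R-1}\langle y\rangle^{-d}|u(x-y)|^2\longrightarrow0 .$$
Also $|G_R(x-y)|\le C_x\,g(y)$, so (5) allows dominated convergence in $G_R*(Vu)(x)$. We obtain
$$u(x)=-\sum_yG(x-y)V(y)u(y). \tag{6}$$

**Step 2: decay.** Let $W=|V|\mathbf 1_{\{|y|>\rho\}}$, and for $w\ge0$ let $Kw=|G|*(Ww)$. We have $Wg\lesssim\rho^{-\varepsilon/2}\langle y\rangle^{-d-\varepsilon/2}$. By (4) with $a=\varepsilon/2$, we can therefore fix $\rho$ so large that
$$Kg\le g/2 .$$
Each of the finitely many terms of (6) with $|y|\le\rho$ is $O(g(x))$. So $|u|\le Ag+K|u|$ for some constant $A>0$.

Let $v=\max(|u|-2Ag,0)$. Then
$$|u|\le Ag+K(2Ag+v)\le2Ag+Kv,$$
and hence $v\le Kv$. Multiply this by $Wg$ and sum. Since $G$ is even and all terms are nonnegative, we may move $K$ from $v$ to $g$:
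$$\sum Wgv\le\sum Wg\,Kv=\sum Wv\,Kg\le\tfrac12\sum Wgv .$$
The sum $\sum Wgv$ is finite by (5), so it is zero. Thus $Wv=0$, and then $v\le Kv=0$. This proves $|u|\le2Ag$.

**Step 3: expansion.** By Step 2, $|V(y)u(y)|\lesssim\langle y\rangle^{-d-\varepsilon}$. So (6) and (3) give
$$u(x)+G(x)\sum_yV(y)u(y)=-\sum_y\bigl(G(x-y)-G(x)\bigr)V(y)u(y)=O\bigl(E_\varepsilon(x)\bigr).$$
By Lemma 1 we may replace $G(x)$ by $c_d|x|^{2-d}$ on the left, which gives the expansion. The lower bound follows because $E_\varepsilon(x)=o(|x|^{2-d})$. ∎

## 4. Proof of Theorem B

This section is independent of Sections 2 and 3. We regard functions on $\mathbb T^d$ as periodic functions on $\mathbb R^d$. For $0<\lambda<4d$ put
$$p=h-\lambda,\qquad M=\{\xi\in\mathbb R^d:p(\xi)=0\},\qquad\sigma(\xi)=\max_j|\sin\xi_j| .$$

**Lemma 3.** *For every $\xi\in\mathbb R^d$ we have $\sigma(\xi)\operatorname{dist}(\xi,M)\le\pi\sqrt d\,|p(\xi)|$.*

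*Proof.* By periodicity and evenness, assume $\xi\in[0,\pi]^d$. The case $p(\xi)=0$ is trivial. Replacing $(\xi,\lambda)$ by $((\pi,\dots,\pi)-\xi,\,4d-\lambda)$ if necessary, assume $p(\xi)>0$.

Move each coordinate toward $0$ at unit speed, setting $\xi_j(t)=\max(\xi_j-t,0)$. Each summand of $h$ is nonincreasing along this path, and $h$ reaches $0$ at time $\max_j\xi_j$. So the path meets $M$ at some time $t\in(0,\max_j\xi_j)$, and $\operatorname{dist}(\xi,M)\le\sqrt d\,t$.

If $\xi_j\ge t$, then
$$p(\xi)\ge2\int_{\xi_j-t}^{\xi_j}\sin s\,ds\ge t\max_{[\xi_j-t,\,\xi_j]}\sin\ \ge\ t\max(\sin\xi_j,\ t/\pi).$$
The second inequality holds because sine is concave and nonnegative on $[0,\pi]$. The third uses $\sin(\xi_j-t/2)\ge\sin(t/2)\ge t/\pi$.

At least one index has $\xi_j\ge t$, so $t^2\le\pi p(\xi)$. For the indices with $\xi_j<t$, this gives $t\sin\xi_j\le t^2\le\pi p(\xi)$. Hence $t\,\sigma(\xi)\le\pi p(\xi)$, which proves the lemma. ∎

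*Proof of Theorem B.* Put $f=Vu$ and $s=\delta-1>d/2+1$. Then $f\in\ell^{2,s}$, so $\sum\langle x\rangle|f(x)|<\infty$ by Cauchy–Schwarz. Thus $\hat f$ is Lipschitz. By hypothesis,
$$u_\eta:=-(H_0-\lambda\mp i\eta)^{-1}f\longrightarrow u\quad\text{in }\ell^{2,-s}\quad(\eta\downarrow0).$$
Hence $\sum\bar f\,u_\eta\to\sum V|u|^2$, which is real. Taking imaginary parts and using Plancherel's theorem,
$$\int_{\mathbb T^d}\frac{\eta}{p^2+\eta^2}\,|\hat f|^2\,d\xi\longrightarrow0. \tag{7}$$

**Step 1: $\hat f$ vanishes on $M$.** Suppose not. Then $|\hat f|\ge c>0$ on a small open ball $B$ centred at a point of $M$. Every local extremum of cosine is global, so the same is true of $h$. Since $0<\lambda<4d$, the function $p$ therefore takes both signs in $B$.

It follows that $B$ contains a thin solid cylinder with $p\le-\kappa$ on one end and $p\ge\kappa$ on the other, for some $\kappa>0$. Let $L=\sup|\nabla p|$. On each segment parallel to the axis and running from the first end to the second, with arc length $\tau$,
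$$\int\frac{\eta}{p^2+\eta^2}\,d\tau\ge\frac1L\int\frac{d}{d\tau}\arctan\frac p\eta\,d\tau\ge\frac2L\arctan\frac\kappa\eta\longrightarrow\frac\pi L .$$
Integrating over the cross-section of the cylinder contradicts (7).

**Step 2: division.** Since $\hat f$ is Lipschitz and vanishes on $M$, Lemma 3 gives, uniformly in $\eta$,
$$|\hat u_\eta(\xi)|=\frac{|\hat f(\xi)|}{|p(\xi)\mp i\eta|}\lesssim\frac{\operatorname{dist}(\xi,M)}{|p(\xi)\mp i\eta|}\lesssim\frac1{\sigma(\xi)} .$$
Now $\sigma(\xi)$ is comparable to $\operatorname{dist}(\xi,\pi\mathbb Z^d)$, so $1/\sigma\in L^2(\mathbb T^d)$ because $d\ge3$. Thus the $u_\eta$ are bounded in $\ell^2$. They converge pointwise to $u$, so $u\in\ell^2$ by Fatou's lemma. ∎

## 5. The logarithm at $\varepsilon=1$ is necessary

**Proposition.** *For every $d\ge3$ there are a real potential $V=O(\langle x\rangle^{-3})$ and a solution $u\in\ell^{2,-3/2}$ of $(H_0+V)u=0$ such that no constant $c$ satisfies $u(x)=c|x|^{2-d}+o(|x|^{1-d}\log|x|)$.*

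*Proof.* Set $u(0)=1$ and, for $x\ne0$,
$$u(x)=|x|^{2-d}+x_1|x|^{-d}\log|x| .$$
Since $0\le(\log r)/r\le1/e$ for $r\ge1$, the function $u$ is positive and comparable to $g$ on $\mathbb Z^d$. In particular, $u\in\ell^{2,-3/2}$.

On $\mathbb R^d\setminus\{0\}$ we have $\Delta u=-d\,x_1|x|^{-d-2}$, and the fourth derivatives of $u$ are $O(|x|^{-d-2})$ at infinity. Taylor's formula gives
$$H_0u=-\Delta u+O(|x|^{-d-2})=O(|x|^{-d-1}).$$
So $V=-H_0u/u$ is real and $O(\langle x\rangle^{-3})$, and $(H_0+V)u=0$. Finally,
$$u(n,0,\dots,0)-u(-n,0,\dots,0)=2n^{1-d}\log n,$$
which rules out the stated expansion for every $c$. ∎

The logarithm is lost in the proof of [NT, Lemma 2.9]. There the sum $\sum_{|y|<|x|/2}\langle y\rangle^{1-d-\varepsilon}$ is bounded by $C\langle x\rangle^{1-\varepsilon}$, which is valid only for $\varepsilon<1$.
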